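\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{oquest*}{Open Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Strictly Jammed Packings of Congruent Balls with Arbitrarily Low Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic ball packing is \emph{strictly jammed} if its balls have no nontrivial motion, even when the period lattice may deform without gaining volume. Torquato and Stillinger asked for the lowest density of a strictly jammed packing of congruent balls in three dimensions, and the conjectured answer was $\sqrt2\pi/9\approx0.49365$. We prove that the infimum is zero. We start from a honeycomb of thin walls cut out of the face-centered cubic packing. Chains of vacancies give the walls tiny, prescribed amounts of play, so that their surfaces become concave under compression. The volume then has a local minimum, at which the balls that carry stress form a strictly jammed packing.
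\end{abstract}

\maketitle

\section{Introduction}

How little of space can a mechanically stable packing of equal balls fill? The answer depends on the meaning of stability, and three meanings are standard \cite{TS10}. A periodic packing is \emph{locally jammed} if no ball can move alone. It is \emph{collectively jammed} if it has no nontrivial motion preserving its period lattice. It is \emph{strictly jammed} if this remains true when the lattice may deform without gaining volume.

B\"or\"oczky \cite{Bor} showed that locally jammed packings can have density zero; see also \cite{Kah}. The infimum of the densities of strictly jammed packings of congruent balls is called the \emph{jamming threshold}. Torquato and Stillinger \cite{TS07} posed the problem of finding it in $\E^3$, and expected it to be well above zero. Their tunneled crystals give the upper bound $\sqrt2\pi/9\approx0.49365$, which was conjectured to be sharp \cite{Tor18}. We know of no smaller bound in the literature. The closest earlier work is that of Dennis and Corwin \cite{DC}. They built packings of density tending to zero from balls of many different radii, and verified strict jamming for members of their family by linear programming. The radii are the parameters that make their bridges fit.

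We prove that the jamming threshold of $\E^3$ is zero (Theorem~\ref{thm:main}). As in \cite{Don}, jamming refers to a given period lattice. We make no claim about its sublattices.

As in \cite{Bor,DC}, large holes are bounded by slightly curved chains of balls. The difficulty is to hold each ball of such a chain at its own height when there are no radii to adjust. We do this with columns of balls that slide along their own direction. A slide of size $w$ lets a wall become thinner by a multiple of $w^2$. Each slide is limited by a chain of balls that repeatedly squares a fixed clearance, and that can be tuned to any relative precision. We do not find the final contacts explicitly. We show that the volume has a local minimum, and extract the jammed packing from it.

Sections~2 and~3 give notation and tools. Section~4 solves a linear problem in the cross-section of the honeycomb. Sections~5 and~6 build the three-dimensional structure, Section~7 finds the local minimum, and Section~8 proves the theorem. Two verifications are left to the appendices.

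\section{Definitions and Notation}

Balls have diameter $1$ and are identified with their centers. A \emph{displacement} of a configuration with period lattice $\Lambda$ is a vector function $u$ with $u(p+\lambda)=u(p)+A\lambda$ for $\lambda\in\Lambda$, where $A=A_u$ is linear. For an edge with vector $g=q-p$, put $\Delta u=u(q)-u(p)$ and call $g\cdot\Delta u$ its \emph{elongation}. If $|g|=1$, then
\begin{equation}\label{eq:len}
|g+\Delta u|^2-1=2g\cdot\Delta u+|\Delta u|^2 .
\end{equation}
A \emph{stress} is a system of edge weights $\omega_g$ with $\sum\omega_gg=0$ over the edges leaving each vertex. Positive weights mean compression. Its \emph{tensor} is $\Sigma=\sum\omega_ggg^T$, summed over a period, and $\sum\omega_g\,g\cdot\Delta u=\tr(\Sigma A)$.

Let $e=(0,0,1)$ be the vertical direction, and let
\[
X=(\tfrac12,\tfrac1{\sqrt2},0),\quad Y=(-\tfrac12,\tfrac1{\sqrt2},0),\quad Z=X-Y,\quad X^\pm=X\pm\tfrac e2,\quad Y^\pm=Y\pm\tfrac e2 .
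\]
The face-centered cubic packing has a \emph{column} over each \emph{site} $(i,j)=iX+jY$, with balls at the heights $(i+j)/2+\mathbb Z$. Its contact vectors are $\pm e,\pm Z,\pm X^\pm,\pm Y^\pm$. The columns over a line parallel to $X$ or $Y$ form a triangular lattice, called a \emph{sheet}.

Square brackets denote cubic coordinates, scaled by $\sqrt2$. The lattice then consists of the integer points $[x,y,z]$ with even sum, and
\[
e=[1,0,1],\quad Z=[1,0,-1],\quad X^+=[1,1,0],\quad Y^+=[0,1,1].
\]
Throughout, $\ell$ is a sufficiently large odd constant and $M=1000\ell$.

\section{Results from Rigidity Theory}

\begin{thm}[\cite{Don,Con}]\label{thm:inf}
A periodic packing is strictly jammed if and only if every displacement with $\tr A\le0$ and nonnegative elongation on all contacts is an infinitesimal rigid motion.
\end{thm}

We also use Hoffman's error bound \cite{Hof}. Its last assertion follows from Cramer's rule and Hadamard's inequality.

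\begin{lem}\label{lem:hof}
A point that violates a feasible system of linear inequalities by at most $\eta$ is within $K\eta$ of a solution, where $K$ depends only on the matrix. For an integer matrix with $N$ columns and rows of bounded norm, $K\le C^N$.
\end{lem}

The next lemma is a version of the usual passage from locally densest packings to rigid subpackings \cite{Con}. Its last step is the duality of \cite{RW}.

\begin{lem}\label{lem:min}
Suppose a periodic packing locally minimizes the volume of its period. Then arbitrarily close to it is a packing, with no new contacts, that has a stress positive on every contact. If the balls having contacts form one connected graph modulo the lattice, they form a strictly jammed packing.
\end{lem}

\begin{proof}
Among nearby packings of the same volume, choose one with the fewest contacts. Let $u$ be as in Theorem~\ref{thm:inf}, and subtract a rotation to make $A$ symmetric. By \eqref{eq:len}, displacing by $tu$ gives a packing for small $t>0$. Since $\det(I+tA)<1$ unless $A=0$, we have $A=0$. No contact can open, so $\Delta u=0$ on every contact. Farkas' lemma gives the stress, and Theorem~\ref{thm:inf} gives the rest.
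\end{proof}

\section{A Planar Model}\label{sec:planar}

Let $W<m$ be integers, and put $L=m+W$ and $n=2m-W$. The \emph{walls} are
\begin{gather*}
\cW_Z=\{0\le i\le L,\ -L\le j\le0,\ |i+j|\le W\},\\
\cW_X=\{L\le i\le L+n,\ -L\le j\le-m\},\qquad \cW_Y=\{0\le i\le W,\ 0\le j\le n\},
\end{gather*}
repeated with periods $(L+n,-m)$ and $(-m,L+n)$. They enclose hexagonal holes and cover a fraction $O(W/m)$ of the plane. We picture $Z$ as pointing right and $X+Y$ as pointing up. \emph{Symmetric} means invariant under the reflections in the two axes of $\cW_Z$. These exchange $\cW_X$ and $\cW_Y$, so we describe only the former.

The boundaries of the walls form the \emph{skeleton}. It consists of the \emph{sides} of the holes and of \emph{posts} of $W$ edges separating two walls. Its vertices of degree four, the left and right ends of $\cW_Z$, are the \emph{tips}. All other edges of the walls, in the directions $X$, $Y$ and $Z$, are \emph{inner} edges.

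The skeleton is a union of two honeycombs crossing at the tips. One contains the upper side of $\cW_Z$ and the other the lower side. Its stresses are the weights that are constant on each honeycomb. Weight $1$ on either honeycomb has tensor $(n+W)I$; this is the reason for the choice of $n$. Put $S=2(n+W)$.

Let $\cF$ be the space of planar displacements with zero elongation on the skeleton, and put
\[
B(u,u')=\sum_{\text{skeleton}}\Delta u\cdot\Delta u'+S\tr(A_uA_{u'}).
\]
This form is positive definite on skeleton displacements modulo rigid motions. We write $a=X\cdot u$ and $b=Y\cdot u$.

\subsection{Pistons, blanks and active edges}
Some sites are marked as \emph{pistons}. Others, the \emph{blanks}, are deleted with their edges. We choose large integers $N_0,r,W,m$ in this order, with $8M\mid W$ and $m\equiv W/4\pmod{2W}$.

In $\cW_Z$, the $X$-line $k$ is $j=-k$ and the $Y$-line $k$ is $i=k$. The pistons are the central sites $(k,-k)$ with $M<k<L-M$. Each $X$-line $0<k<20M$ receives $N_0$ blanks with $30M<i<r$. They come in $N_0$ successive rounds of one blank per line, and their values of $i$ are at least $30M$ apart. We add the symmetric images of these blanks. The \emph{active} edges are those of the lines with $r<k<L-r$.

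In $\cW_X$ use local coordinates $(i,p)\in[0,n]\times[0,W]$. The inner $Y$-lines are \emph{slices} and the inner $X$-lines are \emph{rows}. The range of $p$ contains two \emph{zones},
\[
I_1=[W/8,3W/8],\qquad I_2=[5W/8,7W/8],
\]
and three \emph{gaps}, $(r,W/8)$, $(3W/8,5W/8)$ and $(7W/8,W-r)$. Each odd slice has a piston in the middle gap, and each slice $2\le i\le n-2$ has one in each outer gap. We place these symmetrically, with $M\mid i+p$, on rows at least $M$ from each other and from the ends of the gaps. The \emph{ties} are the $Z$-edges from $(i,p+1)$ to $(i+1,p)$ that lie in $I_1$ with $i$ even or in $I_2$ with $i$ odd. The active edges are the ties, the slices, and the rows outside the gaps.

We test rigidity through the rotations of edges, as in \cite[Section~8]{CSS}.

\begin{lem}\label{lem:rigid}
If $u\in\cF$ has zero elongation on all active edges, it is a rigid motion on the skeleton.
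\end{lem}

\begin{proof}
If a strip is bounded by two parallel lines with no elongation, the rotations of the skeleton edges at its two ends have the same sum. The ties therefore give one common rotation $\alpha_h$ to the post edges in $I_h$ and to the side edges of $\cW_X$ of the corresponding parity. Let $\alpha_h'$ be the analogous numbers for $\cW_Y$.

Number the edges of each post $0,\dots,W-1$ from its tip. Follow the strip in $\cW_Z$ that starts at edge $k$ of a left post, reflecting it at the sides. It ends at edge $k'$ of a right post. Either $k+k'=W/4-1$ and the number of reflections is odd, or $k+k'=5W/4-1$ and it is even. Exactly one of the two edges lies in a zone, and its rotation is passed along the path. The only exception is that for the edges $0,\dots,r$ of a post we learn just the sum.

Now the strip $0\le p\le W/8$ of $\cW_X$ gives $\alpha_2'=\alpha_1$. The middle gaps give $\alpha_1=\alpha_2$ and $\alpha_1'=\alpha_2'$. The active rows next to the sides pass this common value to the edges $0,\dots,r-1$ of each post, and the known sum passes it to edge $r$. So all skeleton edges rotate equally.
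\end{proof}

Give each piston an \emph{allowance} $s>0$. Put $s_g=s/2$ on its four $X$- and $Y$-edges, and $s_g=0$ on all other edges.

\begin{prop}\label{prop:planar}
For all allowances in a nonempty open set of symmetric choices, there are a symmetric $v\in\cF$ and forces $f_g>0$ on the active edges, depending continuously on the allowances, such that
\begin{equation}\label{eq:feas}
g\cdot\Delta v+s_g\ge0\quad\text{on inner edges, with equality exactly on active ones,}
\end{equation}
\begin{equation}\label{eq:force}
B(v,u)=-\sum f_g\,g\cdot\Delta u\qquad\text{for all }u\in\cF .
\end{equation}
\end{prop}

\begin{proof}
Symmetric forces that balance off the skeleton determine a symmetric $v$ on the skeleton by \eqref{eq:force}. Along a side or post, the second difference of the transverse displacement is a positive multiple of the transverse load. We choose the forces first.

\emph{Main forces.} Put force $1$ on the four lines $k=W$ and $k=m$ of $\cW_Z$. The posts and slanted sides stay straight. Say those parallel to $X$ turn clockwise, the posts by $\alpha$ and the sides by $\beta$. With $t=(W\alpha+n\beta)/(n+W)$ we have $A=\operatorname{diag}(t,-t)/\sqrt2$. These rotations contribute $3W\alpha^2+3n\beta^2+St^2$ to $B(v,v)$, and shorten each of the four lines by $W\alpha/\sqrt2$. Hence
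\[
3\beta+2t=0,\qquad 3\alpha+2t=2\sqrt2 ,
\]
so $\beta\to0$ and $\alpha\to2\sqrt2/3$ as $m\to\infty$. Let $\gamma$ be the counterclockwise rotation of an edge, divided by $\sqrt2$. Along the upper boundary of $\cW_Z$, from left to right, $\gamma$ takes the values
\begin{equation}\label{eq:gamma}
-\tfrac23+o(1),\quad-\tfrac12,\quad0,\quad\tfrac12,\quad\tfrac23+o(1),
\end{equation}
on stretches of $W$, $W$, $m-2W$, $W$ and $W$ edges.

\emph{Remaining forces.} Fix $m$, and take $1\gg\rho\gg\eta\gg\eta'\gg\mu>0$. Choose $\varphi(p)=-\varphi(W-p)$ constant on each zone, strictly decreasing elsewhere, linear on each gap, and with negative second differences at $1,\dots,r$. Choose $\chi(p)=\chi(W-p)$ zero outside the gaps and strictly concave on each gap. We arrange that, up to a common linear function,
\begin{equation}\label{eq:posts}
a=\eta\varphi-\eta'\chi\ \text{ on the left post of }\cW_X,\qquad a=\eta\varphi+\eta'\chi\ \text{ on the right post.}
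\end{equation}
Put force $\mu$ on the ties and $\rho+O(n\mu)$ on the rows of the zones, balanced along each row. A post site within $r$ of its tip is loaded only by its row, and \eqref{eq:posts} prescribes a positive force for that row. At every other post site, \eqref{eq:posts} prescribes the force on the line of $\cW_Z$ ending there, and this force is positive too. Give the remaining active lines of $\cW_Z$ the force $\rho$. Then \eqref{eq:gamma} changes little, and $\gamma$ becomes strictly increasing along the side.

The ties exert no net force along a slice, since the zones have equal length. Forces on whole slices move only the sides of $\cW_X$. After a rigid motion we have $b=0$ on both posts, and the linear function in \eqref{eq:posts} has slope $-\tau\approx-2/3$. Choose a strictly concave sequence $d_i=d_{n-i}$ with $d_0=0$, $d_1=\tau$ and $d_i\le(1+\eta')\tau$. Positive forces on the slices give $b=d_i$ on the side $p=0$ and $b=-d_i$ on the side $p=W$.

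\emph{Extension to $\cW_X$.} Interpolate $a$ linearly along rows. On an even slice let $b$ take the successive values $d_i,0,-d_i$, and on an odd slice the values $d_i,\tau,-\tau,-d_i$. The nonzero drops occur at the pistons and define their allowances. At a piston we use the mean of the two adjacent values. The elongation of a $Z$-edge is
\[
\bigl(a(i+1,p)-a(i,p+1)\bigr)-\bigl(b(i+1,p)-b(i,p+1)\bigr).
\]
In the zones this is $0$ on ties and $2\tau$ otherwise. Elsewhere the first bracket is at least $\tau+c\eta$ and the second is at most $(1+\eta')\tau$. Rows in the gaps are lengthened. Thus \eqref{eq:feas} holds.

\emph{Extension to $\cW_Z$.} Give each half of each line the value of $a$ or $b$ at its own end, and use the mean at the center. Both lines $k$ then drop by the same amount $\sigma(k)>0$ at the center. The elongation of a $Z$-edge in the upper half is the value of $\gamma$ at the end of its $X$-strip minus the value at the end of its $Y$-strip. The first end lies to the right of the second, and they are not on the same post, so this is positive. Central $Z$-edges take the mean of two such values.

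It remains to remove the central drops for $k\le M$, where there are no pistons. For $k\le W$ the slope of $\sigma$ is close to $\frac23+\frac12=\frac76$. Replace the central drop by $\min\{\sigma(k),\frac54(k-M)_+\}$, which equals $\sigma(k)$ for $k\ge20M$. Divide the remainder equally among the $N_0$ blanks of the line. The affected $Z$-edges keep an elongation of nearly $\frac43-\frac54$ or more, since $N_0$ is large. Do the same at the other tip. Take the central drops as the allowances of the active lines, and larger allowances at the other central pistons. Every inactive line has a blank or a spare allowance, so a small change makes all its inequalities strict.

\emph{Openness.} Perturb the allowances symmetrically. Given a common rotation of the post edges in the zones, the equalities on ties and slices determine $b$ in $\cW_X$, one slice after another. The holes close up by central symmetry. The remaining symmetric unknowns are the $W$ rotations on a post and the $m/2$ rotations on half a side of $\cW_Z$. The rows give $r+W/4+1$ equations, the common rotation gives $W/4-1$, and the lines of $\cW_Z$ give $L/2-r$. The total is $W+m/2$, and this square system is nonsingular by Lemma~\ref{lem:rigid}. So $v$ varies continuously and \eqref{eq:feas} persists. By the same lemma, every functional $B(v,\cdot)$ on $\cF$ is a combination of active elongations. So the forces can be varied continuously as well.
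\end{proof}

\begin{lem}\label{lem:slater}
There is a symmetric $V_0\in\cF$ with $A=0$ whose elongation is at least $1$ on every inner edge, except the $Z$-edges that meet the short axis of $\cW_Z$.
\end{lem}

\begin{proof}
Otherwise Farkas' lemma gives a stress that vanishes on the excepted edges and is nonnegative and nonzero on the other inner edges. Add a constant on the skeleton to make it positive there. The faces of its support are then convex, with edges in the three lattice directions. The face of $\cW_Z$ along the upper side can cross the short axis again only along a $Z$-edge, because $m$ is large. So it contains the lower side, and is all of $\cW_Z$. Now no inner edge of the support can end in the interior of a side or post. The face at an acute corner of $\cW_X$ therefore contains a whole side and a whole post, and so does the face at the opposite corner. The diagonal between them is not a lattice direction, so these faces coincide. No inner edge is stressed, a contradiction. Averaging gives the symmetry.
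\end{proof}

\section{Pistons and Stops}\label{sec:stops}

Consider a ball at a vertex of a unit tetrahedron of the lattice. Its \emph{axis} is the line to the center of the tetrahedron. Its \emph{ring} consists of its six neighbors in the plane perpendicular to the axis. If the ball moves by $d$ along the axis, its squared distance to each ring ball becomes $1+|d|^2$.

A \emph{rod} is a sequence of tetrahedra, each the point reflection of the last in a shared vertex, with the unshared vertices removed. Its balls lie on a polygonal line that may bend through $60^\circ$. They can all slide along their axes with a common component $w$ along this line, and then $|d|^2=\frac32w^2$. A piston is realized as an infinite vertical rod, containing the tetrahedra $\{p,p+e,p+X^+,p+Y^+\}$ for every second ball $p$ of its column. Each of the four nearest columns loses every second ball.

A \emph{shaft} is a sequence of tetrahedra with collinear centers in which neighbors share an edge. The lattice points with $x,y\in\{0,1\}$ are the model. We keep one ball on each shared edge and remove the rest.

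A \emph{stop} is a chain of rods and shafts of the following shape. It starts with a \emph{stem}, a rod of about $3\ell$ steps in the direction $X^+$. It continues as a helix over a hexagon, with sides of $\ell$ steps in the directions
\[
Y^+,\ -Z,\ -X^-,\ -Y^-,\ Z,\ X^+ .
\]
These bends are available because $\ell$ is odd. A \emph{plain turn} consists of rods only. In other turns, the middle of the side $Z$ is replaced by a shaft along $[1,0,0]$ with between $\ell/10$ and $\ell/5$ balls. A shaft is joined to a rod by reflection in an end vertex, and its nearest ball is taken on the line of the rod. Bounded changes in the side lengths keep the helix within a bounded distance of the same hexagon. The last shaft ends in the \emph{head} of Appendix~\ref{app:head}. Images under lattice symmetries preserving the vertical are also called stops.

The balls before the first shaft ball are \emph{sliding}, and the others are \emph{locked}. The \emph{output} is the component of the displacement of the last sliding ball toward the site of the adjacent locked ball. From now on $K$ denotes any quantity bounded by $\ep^{-o(1)}$ as $\ep\to0$.

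\begin{lem}\label{lem:stop}
Let finitely many positive targets and a tolerance be given. There are arbitrarily small $\ep$ and, for each target, a stop of length $O(\log\log(1/\ep))$ with a \emph{clearance} $w$, such that $w/\sqrt\ep$ is within the tolerance of the target and the following holds. Displace the balls surrounding the locked part by at most $\ep^{3/4}$, and the last sliding ball by at most $\ep^{0.45}$.
\begin{enumerate}
\item[(a)] The locked balls have \emph{rest positions}, depending continuously on their surroundings, in which they overlap neither each other nor the surroundings.
\item[(b)] The last sliding ball avoids them if its output is at most $w-C\ep^{0.7}$, and only if its output is at most $w+C\ep^{0.7}$.
\item[(c)] Among nearby positions without such overlaps, the rest positions maximize the distance from the last sliding ball to its locked neighbor. In a stress, all weights at locked balls are at most $K$ times the weight on this pair.
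\end{enumerate}
\end{lem}

\begin{proof}
First leave the surroundings undisplaced, and order the balls starting from the head. Each ball will rest against its predecessor and two ring balls, its \emph{guides}. Call it \emph{wedged} if the vector from its successor to it is a positive combination of the three independent vectors from it to these supports. Appendix~\ref{app:head} wedges the balls of the head and its shaft, and their displacements decrease quadratically. Since $\ell$ is large, only small displacements remain to be treated.

Let a ball be displaced by $d=t\one+O(t^2)$, where $\one=[1,1,1]$. Let $f$ be the lattice vector from its successor and $g$ the lattice vector to its predecessor, and let $F$ and $G$ be the actual vectors. Project along $G$ onto the plane of the ring. The vectors $h-d$, for the six ring vectors $h$, surround the origin. It suffices that $F$ project strictly between two consecutive ones, which we take as the guides. There are four cases.
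\begin{itemize}
\item For a shaft ball, $f$ is a ring vector and $\det(F,G,f-d)\sim2t\det(\one,g,f)\ne0$. The guides are $f$ and one of its ring neighbors, and these balls are present.
\item At a bend, $F$ and $G$ are proportional to $f+2t\one$ and $g-2t\one$, up to $O(t^2)$. So $F$ projects near the ring vector $f-g$, and $\det(F,G,f-g-d)\sim-5t\det(f,g,\one)\ne0$.
\item On a straight rod the same formulas hold with $f=g$. Then $F$ projects in the direction $\one-\frac32f$, midway between two ring vectors.
\item If a rod ball follows a shaft ball, we may take $f=g=[1,0,1]$, with the predecessor displaced along $[-1,1,1]$. Then $F$ projects in the direction $[3,-2,-1]$, which is not a ring direction.
\end{itemize}
In all cases the coefficients are at least $ct$, and the other neighbors have gaps of at least $ct^2$.

Each ball lies on a circle determined by its guides, and $t$ is an analytic function of the parameter $t''$ of its predecessor. By \eqref{eq:len},
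\[
t=t''(1+O(t''))\ \text{ after a rod ball},\qquad t=\tfrac32t''^2(1+O(t''))\ \text{ after a shaft ball}.
\]
Across each contact of a rod, the component along the rod increases by $\frac12|\Delta d|^2$, and at a bend it increases by $\frac12|d|^2$. So a plain turn multiplies $t$ by $1+\Theta(t)$. In the original units, define $w=g\cdot d+\frac12|d|^2$, where $d$ is the displacement of the last locked ball and $g$ points to it from its sliding neighbor. Then $w\sim|d|^2$.

To tune $w$, first use $j$ shaft balls to reach a small parameter $t$. Follow them by $N$ plain turns, and then by turns containing $k$ shaft balls, where $\delta\le2^kt<2\delta$ for a fixed small $\delta$. The logarithmic derivative of the last part is $\Theta(2^k)$. So increasing $N$ by one raises $\log w$ by $\Theta(\delta)$. Thus values of $N$ bounded independently of $j$ give all the required ratios. Let $j\to\infty$ and choose $\ep$ to fix the scale. Then $j+k=O(\log\log(1/\ep))$.

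A displacement of the surroundings is magnified by at most a constant at each ball. So it moves the rest positions by at most $K\ep^{3/4}$. This is much less than $t^2\ge c\sqrt\ep$, so the balls stay wedged and no other contact forms. That proves (a), and \eqref{eq:len} gives (b). The distances to the supports are local coordinates for the locked balls. By wedging, the distance in (c) is a decreasing function of each of them. The bound on a stress follows ball by ball.
\end{proof}

\section{The Reference Packing}\label{sec:ref}

Fix the planar model; constants may now depend on it. Use Lemma~\ref{lem:stop} to choose a clearance $w$ for each piston, equal for symmetric pistons, so that the allowances $s=3w^2/(2\ep)$ lie in a fixed compact subset of the open set of Proposition~\ref{prop:planar}.

Take the columns over the walls, omit the blanks, and form the pistons. Give all pistons of $\cW_Z$ the same phase. Their vacancies then lie on $Z$-lines in the layers $i+j=\pm1$. Extend these lines of vacancies in the layer $i+j=1$ by $\ell$ sites at both ends. Then make the following changes.
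\begin{enumerate}
\item To each piston of $\cW_X$, attach a stop whose stem runs away from the nearer post. Its first ball occupies a vacant vertex of one of the piston's tetrahedra, and its first tetrahedron is the reflection of that one. Treat $\cW_Y$ likewise.
\item Give each pair of adjacent pistons of $\cW_Z$ a \emph{coupler}, a ball in a vacancy that they share in the layer $i+j=1$. Take it as the origin. The pistons then lie in $y=-1$, and the lines of vacancies are $y=0$, $x+z\equiv0\pmod4$. Attach a stop whose first tetrahedron is $\{0,[1,1,0],[1,0,-1],[0,1,-1]\}$, and also remove $[3,1,2]$. This stop has the clearance of the piston through $[-1,-1,0]$. Serve the other piston in the same way, using the half-turn $[x,y,z]\mapsto[-x,y,-z]$. In the middle half of $\cW_Z$, also add mirror images of these couplers in the layer $i+j=-1$.
\item In the middle half of $\cW_Z$, remove one ball from each column with $\ell\le|i+j|\le100\ell$.
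\item Choose four consecutive columns of one post, in a gap and far from the rows of pistons. Remove every third ball from each, so that they become a strip of honeycomb in their sheet. This is the \emph{grating}.
\end{enumerate}
Each attachment in (1), each coupler with its two stops, and each vacancy in (3) gets its own range of heights. These ranges are separated by more than $10n$. The result has a vertical period $H=O(\log\log(1/\ep))$, which we take divisible by $6$. In particular, the constant in Lemma~\ref{lem:hof} is $\ep^{-o(1)}$. The mirror couplers and changes (3) and (4) are needed only in Section~\ref{sec:final}.

Piston balls, sliding balls, and balls within a suitable absolute distance of a coupler are \emph{mobile}. Balls that are neither mobile nor locked are \emph{static}. The next lemma is proved in Appendix~\ref{app:conf}.

\begin{lem}\label{lem:conf}
Delete the locked balls. Let $u$ vanish on the skeleton and have nonnegative elongation on every contact.
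\begin{enumerate}
\item[(a)] $u$ vanishes on static balls, and piston balls move along their axes.
\item[(b)] On each piston, $e\cdot u$ is constant, and $|e\cdot u|$ is at most the output of each of its stops.
\item[(c)] If no output is positive, then $u=0$.
\end{enumerate}
\end{lem}

A \emph{run} is a maximal part of an active $X$- or $Y$-line with no tie at an interior site. The force $f_g$ is constant along it.

\begin{lem}\label{lem:paths}
Over each run there is a random path of contacts from one end column to the other, using only static balls and ring contacts of pistons, with the following properties. Suppose $e\cdot u$ is constant on every full column of static balls.
\begin{enumerate}
\item[(a)] The expected total elongation of the path is the change in the column average of $a$, or of $b$, between the ends.
\item[(b)] If every contact that can occur has zero elongation, then all balls of the two end columns have the same displacement within the plane of the sheet.
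\end{enumerate}
\end{lem}

\begin{proof}
The \emph{obstacles} are the band $|i+j|\le101\ell$ of $\cW_Z$ and the parts of slices within $10\ell$ of a row of pistons. They are at least $500\ell$ from each other and from the ends. All other interior columns are full and static.

The vacancies beside a piston block every second line of each slope, and leave its ring lines open. A turn of a helix rises by at least $2\ell-O(1)$ and blocks at most $\ell+O(1)$ lines of each slope, in a bounded number of intervals. So straight usable lines of each slope cross each obstacle at intervals of at most $20\ell$.

Away from obstacles, let the position be uniformly distributed and the two slopes equally likely. For an obstacle, choose a slope by a fair coin. Starting $100\ell$ columns before it, move to one of the two nearest usable lines of that slope, with mean vertical displacement zero, taking the steps in random order. Cross the obstacle, and reverse the procedure. An end column with vacancies is joined to the uniform distribution in the same way, with each of its balls using both slopes equally.

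On each strip and each obstacle, the two slopes are equally likely. So the vertical components cancel, which gives (a). For (b), a strip all of whose contacts are used is triangulated and periodic, so it can only translate. Exchanging consecutive steps shows that $e\cdot u$ stays the same up to the obstacle, and then so does the horizontal component. The lines of both slopes carry both components across.
\end{proof}

\section{A Local Minimum of the Volume}\label{sec:min}

We first lift the stress of the skeleton. In the skeleton without vacancies, give weight $\frac12$ to slanted contacts and $1$ to $Z$-contacts. Give weight $\frac12$ to the vertical contacts of the columns that are to have vacancies. Give positive weights to the other columns so that the tensor is $HS\,I$. This is possible because the slanted contacts supply only half of the vertical entry. At each vacancy, subtract $\frac12$ from its six contacts in the sheet and add $\frac12$ to the surrounding hexagon. The result is a positive stress $\omega^0$ with the same tensor. Over each planar edge it has total weight $H$, spread evenly over the balls of either column.

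Put $Q(u)=H^{-1}\sum\omega^0_g|\Delta u|^2+S\tr A^2$. This extends $B(u,u)$. If $A=O(\ep)$, then \eqref{eq:len} gives
\begin{equation}\label{eq:vol}
2S\log\det(I+A)=H^{-1}\sum\omega^0_g\bigl(|g+\Delta u|^2-1\bigr)-Q(u)+O(\ep^3).
\end{equation}

We regard planar displacements as constant on columns. We remove rigid motions by requiring that $Ae$ be vertical, that the horizontal block of $A$ be symmetric, and that $u=\ep v$ at one ball of a tip. Let $\mathcal C$ be the compact set of packings in which the locked balls are at rest and, on a fundamental domain,
\begin{equation}\label{eq:box}
\begin{gathered}
|A-\ep A_v|\le\ep^{1.1},\qquad |u-\ep v|\le\ep^{1.1}\text{ on the skeleton},\\
|u|\le\ep^{3/4}\text{ on static balls},\qquad|u|\le\ep^{0.45}\text{ on mobile balls}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:min}
For small $\ep$, the set $\mathcal C$ is nonempty, and a packing of least volume in $\mathcal C$ locally minimizes the volume among all packings.
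\end{prop}

\begin{proof}
\emph{A competitor.} Let $U_1=\ep v+\ep^{1.15}V_0$. The only stresses of the planar skeleton with zero tensor are antisymmetric. So a symmetric $U_2=O(\ep^2)$ can be found with $2g\cdot\Delta U_2=C\ep^3-|\Delta U_1|^2$ on the skeleton. Displace all unlocked balls by $U_1+U_2$.

In addition, slide each piston by $(1-2\ep^{0.19})w$, and the sliding balls of its stops by $(1-\ep^{0.19})w$. Move each coupler horizontally so that it keeps pace with both stems. These slides give no contact a negative elongation. They give the contacts between pistons and stops an elongation of order at least $\ep^{0.69}$.

By \eqref{eq:feas} and Lemma~\ref{lem:slater}, the only other contacts off the skeleton that need checking are the slanted ring contacts of pistons. There \eqref{eq:len} is at least
\[
-\ep s+2\ep^{1.15}+\ep s(1-4\ep^{0.19})-O(\ep^{3/2})>0 .
\]
Lemma~\ref{lem:stop}(b) applies to the stops. After a translation we have a packing in $\mathcal C$ for which \eqref{eq:vol} equals $-\ep^2Q(v)+O(\ep^{2.15})$.

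\emph{The walls.} Take any packing in $\mathcal C$. Its displacement violates the system of Lemma~\ref{lem:conf} by $O(\ep^{0.9})$, and its outputs are at most $w+O(\ep^{0.7})$. By Lemmas~\ref{lem:hof} and~\ref{lem:conf}(c), $|u|\le K\sqrt\ep$ on all unlocked balls. The violation is therefore at most $K\ep$. By parts (a) and (b), static balls move by at most $K\ep$, and piston balls have $|u|^2\le\ep s+K\ep^{1.2}$. So the last two bounds in \eqref{eq:box} are strict. On ties and on the contacts of Lemma~\ref{lem:paths}, \eqref{eq:len} gives
\begin{equation}\label{eq:gap}
\gamma_g:=g\cdot\Delta u+\ep s_g\ge-K\ep^{1.2}.
\end{equation}

\emph{The skeleton.} Now let the volume be least, and compare with the competitor in \eqref{eq:vol}. Every skeleton contact has elongation $O(K\ep^2)$. Hence $e\cdot Ae=O(K\ep^2)$, and $e\cdot u$ is constant up to $K\ep^2$ on each full column of static balls. We also get
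\[
Q(u)\ge\ep^2Q(v)-O(\ep^{2.15}).
\]
Write $u=\ep v+u'$, so that $Q(u')=O(K\ep^{2.2})$. The cross term depends only on the horizontal column averages of $u'$, which lie within $K\ep^2$ of $\cF$. So \eqref{eq:force} and Lemma~\ref{lem:paths}(a) give
\[
Q(u)=\ep^2Q(v)-2\ep\sum\tilde f_g\gamma_g+O(K\ep^{2.2}).
\]
Here $\tilde f_g\ge1/K$ is the force of the run times the probability of using $g$. For a contact over a tie it is the force divided by $H$. With \eqref{eq:gap}, this shows that $|\gamma_g|\le K\ep^{1.15}$ for all these contacts. Note that $\gamma_g$ is the elongation of $u'$.

We claim that a normalized displacement with zero elongation on these contacts, on the skeleton, and on the full static columns vanishes on the skeleton. By Lemma~\ref{lem:paths}(b), at the ends of each run its vertical component $\zeta$ and its component along the run are constant. Every skeleton column other than a corner ends a run, and corners lie on triangulated strips of two different sheets. Also, $\zeta$ agrees on columns joined by an $X$- or $Y$-edge of the skeleton. At the grating this holds because the lines of $\cW_Z$ lead from its columns, by reflection, to consecutive columns in a zone. Elsewhere it follows from the triangulation.

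Hence the displacement is constant on each skeleton column. Its horizontal part is a rigid motion by Lemma~\ref{lem:rigid}. The planar displacement $\zeta(X+Y)$ does not elongate $Z$-edges, so the same lemma applies to it. It does not rotate the posts, so $\zeta$ is constant. This proves the claim.

Lemma~\ref{lem:hof} now gives
\begin{equation}\label{eq:close}
|A-\ep A_v|\le K\ep^{1.15},\qquad|u-\ep v|\le K\ep^{1.15}\ \text{ on the skeleton}.
\end{equation}
So all bounds in \eqref{eq:box} are strict. By Lemma~\ref{lem:stop}(c), any nearby packing remains a packing when its locked balls are put at rest. It then lies in $\mathcal C$, up to a rigid motion, so its volume is no smaller.
\end{proof}

\section{The Jammed Subpacking}\label{sec:final}

Apply Lemma~\ref{lem:min} to the packing of Proposition~\ref{prop:min}, staying so close that all estimates persist. We must rule out two stressed networks that interpenetrate without touching. Call a column \emph{closed} if its balls form a cycle of contacts.

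\begin{lem}\label{lem:open}
In the middle third of $\cW_Z$, every $Z$-line of balls has a missing contact, every $Z$-contact has $|i+j|\le100\ell$, and no column with $|i+j|\le100\ell$ is closed.
\end{lem}

\begin{proof}
By \eqref{eq:len} and \eqref{eq:close}, up to $K\ep^{1.15}$ the displacement $u'=u-\ep v$ vanishes on the skeleton and has nonnegative elongation within these sheets, on static contacts and on ring contacts of pistons. The sheet argument in Step~1 of Appendix~\ref{app:conf} shows that $Z\cdot u'=O(K\ep^{1.15})$ wherever the nearby slanted lines miss the stops and the isolated vacancies. Since $v$ strictly lengthens every inner $Z$-edge here, the first assertion follows.

The same argument bounds $e\cdot u'$ between the height ranges of Section~\ref{sec:ref}. Within one range it therefore bounds $e\cdot u'$ on all columns that are intact and static there. A ball with $|i+j|>100\ell$ lies, in each of its sheets, on a path across the wall that uses only the contacts above and changes slope only at such columns. So $u'=O(K\ep^{1.15})$ at that ball, which gives the second assertion.

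The columns with $0<|i+j|\le100\ell$ have vacancies, by (2) and (3). On a piston, the bound on $\gamma_g$ forces a slide of order $\sqrt\ep$. Summing \eqref{eq:len} along it shows that it is not closed.
\end{proof}

\begin{prop}\label{prop:conn}
The contact graph has only one component with an edge.
\end{prop}

\begin{proof}
Restrict the positive stress to such a component and call it $\omega$. Call a contact \emph{transverse} unless it joins two unlocked balls of one column. The component has a transverse contact, since otherwise one ball could move alone, contrary to the proof of Lemma~\ref{lem:min}. Scale $\omega$ so that its transverse weights sum to $1$. Let $\Omega$ be the sum of those not belonging to the skeleton. Off the skeleton, the weights within a column that is not closed are at most $K\Omega$, by vertical equilibrium.

\emph{The locked balls carry little stress.} By Lemma~\ref{lem:hof}, $u$ is within $K\ep$ of a solution $d$ of the system in Lemma~\ref{lem:conf}. Test the equilibrium of the unlocked balls against $d/\sqrt\ep$. A contact between a sliding and a locked ball contributes at least $c$ times its weight, always with the same sign. A contact between unlocked balls contributes $O(K\sqrt\ep)$ times its weight. The weights in a closed column are not bounded, but there $d=O(K\ep)$, by summing \eqref{eq:len}. Their resultant on each ball is $O(\Omega)$, so they also contribute $O(K\sqrt\ep\,\Omega)$. By Lemma~\ref{lem:stop}(c), all weights at locked balls are at most $K\sqrt\ep\,\Omega$.

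Now test against a planar $V\in\cF$ with $A=0$. Contacts within a column contribute nothing, and \eqref{eq:close} gives
\begin{equation}\label{eq:work}
\sum_{\text{inner}}\omega_g\,g\cdot\Delta V+\ep\sum_{\text{skeleton}}\omega_g\,\Delta v\cdot\Delta V=O(K\sqrt\ep\,\Omega+K\ep^{1.15}).
\end{equation}

\emph{Almost all stress is on the skeleton.} Take $V$ parallel to $X+Y$, supported in the middle half of $\cW_Z$, nondecreasing along $X$ and $Y$, and strictly increasing in the middle third. Then \eqref{eq:work} bounds the weights of slanted contacts in the middle third by $K(\sqrt\ep\,\Omega+\ep)$. By Lemma~\ref{lem:open}, equilibrium along each $Z$-line, starting from a missing contact, gives the same bound for the $Z$-contacts there. Taking $V=V_0$ now gives $\Omega\le K(\sqrt\ep\,\Omega+\ep)$. So $\Omega\le K\ep$.

\emph{Both honeycombs are loaded.} Sum the horizontal equilibrium over each skeleton column. Up to $K\ep$, the total weight over a planar skeleton edge is a constant $T_1$ on one honeycomb and $T_2$ on the other, and $T_1+T_2\ge c$. Take $V=-\psi(X+Y)$. Here $\psi\ge0$ is supported in the middle third of $\cW_Z$, is nonincreasing along $X$ and $Y$, and is not zero on the upper side. The first sum in \eqref{eq:work} is nonnegative. Since $v$ bends the two sides strictly and oppositely, the second is $\ep(c_1T_1-c_2T_2+o(1))$ with $c_1,c_2>0$. This and its mirror image give $T_1,T_2\ge c$.

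\emph{The grating.} Each ball in the two middle columns of the grating has just three skeleton neighbors, at angles of $120^\circ+O(K\ep)$. So its three weights agree up to $K\ep$. These balls form a connected chain, and the total weight between the two columns is at least $c$. Hence every one of them carries a positive weight. Every component with an edge therefore contains these same balls.
\end{proof}

\begin{thm}\label{thm:main}
For every $\delta>0$ there is a periodic packing of congruent balls in $\E^3$ that is strictly jammed and has density less than $\delta$.
\end{thm}

\begin{proof}
A local minimum of the volume has a contact. By Lemma~\ref{lem:min} and Propositions~\ref{prop:min} and~\ref{prop:conn}, the balls with contacts form a strictly jammed packing. They come from the walls, and the period differs from the reference period by a strain $O(\ep)$. So the density is $O(W/m)$. Here $W$ is an absolute constant and $m$ can be arbitrarily large.
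\end{proof}

The packing has no rattlers, since balls without contacts were discarded. The proof uses the vertical direction to house the stops, and it treats one period lattice. Strict jamming need not pass to sublattices \cite{CSS}.

\begin{oquest*}
Is the jamming threshold for congruent disks in the plane zero? Can packings in $\E^3$ of arbitrarily low density be strictly jammed with respect to all their periods?
\end{oquest*}

\appendix

\section{Confinement of the Walls}\label{app:conf}

We prove Lemma~\ref{lem:conf}. Constants in this appendix are absolute, and in particular independent of $\ell$.

The component $g\cdot u$ is nondecreasing along any line of balls with direction $g$. Call a direction \emph{open} at a ball if its ray meets a vacancy before it meets a ball known to be fixed. If $u\ne0$ at a ball, the directions with $g\cdot u>0$ contain, up to lattice symmetry, a \emph{triangle} $\{[1,1,0],[1,0,1],[0,1,1]\}$ or a \emph{square} $\{[1,\pm1,0],[1,0,\pm1]\}$. All these directions are open, and all balls on their rays move, up to the first vacancy.

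\emph{Step 1: moving balls lie near a few planes.} In $\cW_X$, a ball is fixed if its lines in the directions $X^+$, $X^-$ and $Z$ contain no vacancy.

In $\cW_Z$, consider an $X$-sheet on the side $i+j>0$, and suppose first that its only vacancies are those beside the central pistons. Then $X^\pm\cdot u\le0$, with equality on every second line of each slope. Since $e=X^+-X^-$, every second ball of a column has $e\cdot u\ge0$, and every second ball has $e\cdot u\le0$. By monotonicity, $e\cdot u=0$. Then $X\cdot u$ is nondecreasing along both slopes, so it vanishes too. This argument uses only lines passing near the ball, and it applies equally to the other side and to $Y$-sheets. A $Z$-line without vacancies gives the third component.

The lines of a given direction through a straight row of vacancies lie in a plane. By the spacing of the pistons, blanks and stops, the moving balls in any region of radius $\ell$ lie within a bounded distance of a bounded number of planes. The closely spaced sheets with $k<20M$ are avoided by using the other family. Near a tip, where both families are affected, we first apply Step~2 farther out, and then end the lines at fixed balls before they reach the blanks.

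\emph{Step 2: moving balls lie near vacancies.} Suppose a moving ball has no vacancy within distance $R\le\ell$. Following three independent directions in turn gives at least $cR^3$ moving balls within that distance. Step~1 allows only $CR^2$. So $R$ is bounded. We may therefore treat each local pattern of vacancies by itself.

A vacancy-free ray parallel to a rod, piston or blank can also be treated as blocked. Indeed, write its direction as the sum of two lattice vectors whose plane misses the central line. At one of any two consecutive balls, far from the ends, neither of these two directions is open.

\emph{Step 3: the simple patterns.} If any ball moves, then some ball adjacent to a vacancy moves. Next to a blank, an isolated vacancy or the grating, at most two directions are open. So nothing moves there.

Consider the shaft $x,y\in\{0,1\}$, $z\le0$, joined at the origin to a rod in the direction $[-1,0,1]$. The sites of the rod's tetrahedra are $[-k,0,k]$ for $k\ge0$, together with $[-1,-1,0]$, $[0,-1,1]$, $[-2,1,1]$, $[-1,1,2]$ and their translates by positive multiples of $[-2,0,2]$. In the plane $z=-1$, six balls are adjacent to a vacancy, and each has one open direction in that plane. So each could move only through a triangle. But:
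\begin{itemize}
\item the two balls with $x=2$ have no open direction $[0,\pm1,\pm1]$;
\item the two balls with $y=2$ have no open direction $[\pm1,0,\pm1]$;
\item $[1,0,\pm1]$ is not open at $[0,-1,-1]$, and $[0,1,\pm1]$ is not open at $[-1,0,-1]$.
\end{itemize}
So these six are fixed. No other ball of the plane has both $[0,1,\nu]$ and $[0,-1,\nu]$ open, for $\nu=\pm1$. Hence the whole plane is fixed. The same holds at the other levels of a shaft, and at the head.

Between shafts, the tetrahedra of the rods belong to one diamond network of corner-sharing tetrahedra. So do those of an attached piston of $\cW_X$ or $\cW_Y$. The remaining lattice points lie on three independent lines that avoid the network, so they are fixed. They include all rings, so network balls move along their axes. A ball that enters a tetrahedron drives the other balls of that tetrahedron out at least as far.

Locally, the tetrahedra of the rods lie in one honeycomb layer of the network. Every other tetrahedron is therefore joined to the fixed region by a walk avoiding them, and no ball can enter it. So only rod balls move, and their slide is nondecreasing along the rod. This proves the lemma in $\cW_X$ and $\cW_Y$.

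\emph{Step 4: the central pistons.} Use the coordinates of a coupler. The vacancies with $y\ge1$ are $[0,1,-1]$, $[3,1,2]$, the points
\[
[k+1,k,(-1)^{k+1}],\qquad[k,k+1,(-1)^{k+1}]\qquad(k\ge1),
\]
and their images under the half-turn. We claim that
\begin{equation}\label{eq:star}
\text{from no ball with $y\in\{0,1\}$ do both $[\nu,1,0]$ and $[0,1,\nu]$ lead to a vacancy.}
\end{equation}
Take $\nu=1$. The first ray requires $|z|\in\{1,2\}$. For $z=-2$ it requires the ball $[-4,0,-2]$, whose second ray meets no vacancy. For the other values of $z$, the second ray requires the ball $[4,1,-1]$, whose first ray meets none.

A ball with $y=0$ and $x+z\equiv2\pmod 4$ has an unbroken $Z$-line, and none of its four rays toward negative $y$ is open. By \eqref{eq:star} it is fixed. Hence piston balls move along their axes, with $e\cdot u$ constant on each piston. The coupler lies between two fixed balls of its column, so it has $e\cdot u=0$. Its contacts with the pistons then show that $X\cdot u$ and $Y\cdot u$ are at least the absolute slides of the two pistons. These components are nondecreasing along the stems, which gives (b). A ball that continues a line of vacancies past its end acts as a coupler with both outputs zero. So it is fixed, and so are the two central columns it touches.

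Now suppose no output is positive. The pistons and the coupler are fixed, and rays along the stems are blocked. Each ball with $y=1$ has, for one sign $\nu$, fixed neighbors in the directions $[\nu,-1,0]$ and $[0,-1,\nu]$. By \eqref{eq:star}, $\nu e\cdot u\le0$. The sign alternates along a column, so the next ball gives the opposite inequality. That ball is missing only for $[\pm1,1,0]$, where the coupler and the ray $[0,1,\mp1]$ serve instead. Thus $e\cdot u=0$ in the layer $y=1$.

We finish by induction on $y\ge1$. First take $z=0$. Neither direction $[\pm1,1,0]$ is open. For $y=1$, this fixes the ball, given $e\cdot u=0$ and its two fixed neighbors. For $y\ge2$ it leaves only motion along $[0,0,\pm1]$, which would need a square of vacancies, and there is none.

Next let $z\ne0$. If the triangle or square contains $[\pm1,1,0]$, then $z=\pm1$. It then contains either $[0,1,z]$ or a direction within the layer toward the plane $z=0$, and neither is open. Otherwise it contains a direction toward the previous layer. For $y=1$, each remaining possibility includes $\pm e$ or points to a fixed neighbor. For $y\ge2$, a triangle needs two adjacent vacancies in the previous layer. This happens only at $[2,2,2]$, $[3,2,1]$ and their images, and there the third direction is not open. A square needs a vacant neighbor in the previous layer and two open directions within the layer on the same side, and this does not occur. This proves (c).

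Away from couplers, the same argument applies with no vacancies in $y\ge1$, and it needs no assumption on the outputs. This completes (a). \qed

\section{The Head of a Stop}\label{app:head}

Take the shaft $x,y\in\{0,1\}$, $z\le0$. Empty it, and also remove $[2,2,0]$, $[2,1,1]$ and $[1,2,1]$. Place a ball $B_{-2}=[\frac53,\frac53,\frac23]$, which touches $[3,2,1]$, $[2,3,1]$ and $[2,2,2]$. Each later ball touches its predecessor and the two guides listed below, at distance $\sqrt2$ in these coordinates. The last column expresses $B_k-B_{k+1}$ in terms of the vectors from $B_k$ to its predecessor and its guides, or to the three supports of $B_{-2}$.

\begin{center}
\begin{tabular}{rlll}
$k$ & $B_k$ & guides & coefficients\\ \hline
$-2$ & $[1.667,\,1.667,\,0.667]$ & & $0.42,\ 0.42,\ 0.39$\\
$-1$ & $[0.839,\,0.839,\,-0.127]$ & $[1,0,1]$, $[0,1,1]$ & $0.82,\ 0.25,\ 0.25$\\
$0$ & $[0.331,\,0.331,\,-1.345]$ & $[-1,0,-1]$, $[0,-1,-1]$ & $0.87,\ 0.64,\ 0.16$\\
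$1$ & $[0.802,\,0.321,\,-2.679]$ & $[2,0,-2]$, $[2,1,-3]$ & $0.81,\ 0.42,\ 0.49$\\
$2$ & $[0.096,\,0.113,\,-3.887]$ & $[-1,0,-3]$, $[-1,1,-4]$ & $0.30,\ 0.85,\ 0.15$\\
$3$ & $[0.984,\,0.017,\,-4.983]$ & $[2,0,-4]$, $[2,1,-5]$ &
\end{tabular}
\end{center}

Each position is found from one quadratic equation, and all other distances exceed $\sqrt2$. The coefficients are positive, so $B_{-2},\dots,B_2$ are wedged.

The later balls continue the zigzag, with sites $[0,0,-k-2]$ for even $k$ and $[1,0,-k-2]$ for odd $k$. Reverse the first coordinate for odd $k$. Then for $k\ge1$ the guides lie in the directions $[-1,0,1]$ and $[-1,1,0]$, and the displacement is $[x,t,t]$ with $(1+x)^2=1+2t-2t^2$. Let primes refer to the successor and double primes to the predecessor. Contact with the successor means
\[
4t'=4(t^2-tt'+t'^2)+2(x^2+xx'+x'^2).
\]
For $t\le0.017$, the small root satisfies $0<t'\le\frac32t^2$.

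Let $\sigma,\beta_1,\beta_2$ be the coefficients of the predecessor and the guides, and put $\beta=\beta_1+\beta_2$. They satisfy
\begin{align*}
(1+x)\beta&=1-x-x'+\sigma(1-x-x''),\\
\sigma(1+2t''-2t)&=1+2t-2t'-\beta(1-2t),\\
\beta_2&=t-t'+t\beta-\sigma(t''-t),\qquad\beta_1=1+\beta_2-\sigma .
\end{align*}
For $k\ge3$ we have $t\le0.017$ and $t''\le0.114$. The first two equations give $0<\sigma\le7t$ and $\beta\ge1-3t$. The last two then give $\beta_2\ge t$ and $\beta_1\ge\frac12$. So every ball of the shaft is wedged, and the displacements decrease quadratically.

\end{document}
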